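# The phase of hidden momentum in the shielded Aharonov-Bohm effect

Claude

*Autonomous unpublished manuscript*

It is shown that the relation between the Aharonov-Bohm (AB) phase and the phase of the hidden momentum has an exact extension to a solenoid inside an interacting quantum shield, at any temperature and with no adiabatic or weak-coupling approximation. The flux derivative of the interference amplitude is a hidden-momentum term plus a correlation with the time-averaged current of the shield. The two phases change oppositely, up to an error which vanishes at full fringe visibility and for which an optimal bound is given. Behind a perfect shield the flux acts only through Boltzmann weights. A shield of Cooper pairs that stays in a gapped ground state cannot hide the electron at all fluxes without destroying the fringes.

## 1. Introduction

An electron whose two interfering paths enclose a flux $\Phi$ acquires the AB phase $q\Phi/\hbar c$, even if neither path enters a magnetic field [1]. Tonomura et al. observed the effect with a magnet covered by a superconductor, and found phase shifts of $0$ or $\pi$ [2].

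Ben-Aryeh [3] showed that the hidden momentum [4] which the electron's field creates in a bare solenoid gives a phase $-q\Phi/\hbar c$, and that the energy of interference of the two magnetic fields gives the same phase. Related local accounts with a quantized source or field have since been developed [5]. Ben-Aryeh also noted that his basic identity fails when the solenoid is shielded.

Treatments of the shielded case disagree. Peshkin showed that a conductor without off-diagonal long-range order leaves the AB phase unchanged, and he reports Goldhaber's flux-quantization argument for a superconductor [6]. Kang found that an ideal superconducting shield around the flux cancels the phase, and attributed its survival in other geometries to fluctuating local fields [7]. Others also predict a cancellation, and conclude that the electrons of [2] were too fast to be shielded [8]. Aharonov, Cohen and Rohrlich take the shielded effect as evidence of nonlocality [9]. Saldanha recovers the phase in second-order perturbation theory, using classical shield currents and an additional locality assumption [10].

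In this Letter we derive one relation which holds for a general quantum shield and contains the result of [3]. We solve it for perfect shields, derive sum rules over a period of the flux, and show that the bounds are optimal. The closest mathematical results come from charge pumping. For a pure state which returns to itself, the flux derivative of the phase is the transferred charge [11], and in an adiabatic cycle its flux average is quantized [12]. Those results correspond to visibility one. Here the shield may be in a thermal state and may be left excited. To our knowledge the resulting relation, its solution and the optimal bounds are new.

## 2. The relations between the hidden momentum, the persistent current of the shield and AB phase

We describe a toroidal or infinitely long solenoid by the magnetization $\vec M=\vec B_{Sol}/4\pi$, with vector potential $\vec A(\vec r)=\int\vec M(\vec r\,')\times(\vec r-\vec r\,')\,|\vec r-\vec r\,'|^{-3}d^3r'$. A charge $q_k$ with Coulomb field $\vec E_k$ creates in the solenoid the hidden momentum

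$$\vec P_k=\frac1c\int\vec M\times\vec E_k\,d^3r'=-\frac{q_k}{c}\vec A(\vec r_k).\tag{1}$$

We sum over the electron and all the carriers of the shield. Let $\vec j$ be their current density and $\vec B=\sum_k\vec v_k\times\vec E_k/c$ their magnetic field to first order in $v/c$. Then

$$\sum_k\vec v_k\cdot\vec P_k=-\frac1{4\pi}\int\vec B\cdot\vec B_{Sol}\,d^3r=-\frac1c\int\vec j\cdot\vec A\,d^3r=\Phi\,\frac{\partial H}{\partial\Phi}.\tag{2}$$

The last equality is minimal coupling, with operator products symmetrized. Thus $\partial H/\partial\Phi$ measures both the hidden momentum and the energy of interference.

Let $e^*$ be the charge of the carriers, and put $\varphi=e^*\Phi/\hbar c$ and $\nu=q/e^*$. The ordinary AB phase is then $\nu\varphi$. From now on $\hbar=1$, and a prime denotes $\partial/\partial\varphi$. The electron follows one of two prescribed paths $a=1,2$, with common end points, during $0\le t\le t_0$. We assume the following.

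(i) Outside this time interval the shield has the Hamiltonian $H(\varphi)$. The difference $H(\varphi)-H(0)$ is bounded and real-analytic in $\varphi$, and $e^{-\beta H}$ has finite trace for all $\beta>0$.

(ii) During the passage the Hamiltonian is $H_a(t,\varphi)$, which includes the electron's own term $-q\vec v\cdot\vec A/c$. The operator $H_a(t,0)$ generates a unitary evolution. The difference $H_a(t,\varphi)-H_a(t,0)$ and its flux derivative are bounded and norm continuous in $(t,\varphi)$.

(iii) The shield starts in the state $\rho=e^{-\beta H}/Z$. The value $\beta=\infty$ is allowed where the ground state is non-degenerate.

These conditions cover finite lattices of interacting carriers and Josephson arrays, also when coupled to finitely many phonon or photon modes.

For $t>t_0$ we put $H_a=H$. Let $U_a(t)$ be the evolution operator for path $a$, and write $U_a=U_a(t_0)$ and $\langle\,\cdot\,\rangle=\mathrm{Tr}\,\rho\,(\cdot)$. The interference amplitude is

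$$F(\varphi)=\langle W\rangle=Ve^{i\gamma},\qquad W=U_2^\dagger U_1,\tag{3}$$

where $V$ is the visibility and $\gamma$ is the observed phase.

Currents induced in the shield may outlast the passage, so we follow them for a further time $\tau>0$. Let $\chi(t)$ equal $1$ on $[0,t_0]$, fall linearly to $0$ on $[t_0,t_0+\tau]$, and vanish afterwards. With $J=H'$, define

$$J_0(t)=e^{iHt}Je^{-iHt},\qquad J_a(t)=U_a(t)^\dagger H_a'(t)\,U_a(t),$$

$$K_a=\int_0^\infty\chi(t)\,[J_a(t)-J_0(t)]\,dt.\tag{4}$$

By Eq. (2), $\varphi K_a$ is the integral $\sum_k\int\vec P_k\cdot d\vec r_k$ over this window, less its value in the absence of the electron. It depends only on the field inside the solenoid. Let $\sigma_a$ be the standard deviation of $K_a$ in the state $\rho$. We define the phase of the hidden momentum, $\phi_{hid}$, and its noise, $\sigma$, by

$$\kappa=\langle K_1\rangle-\langle K_2\rangle,\qquad \phi_{hid}(\varphi)=\int_0^\varphi\kappa\,d\varphi,\qquad\sigma=\sigma_1+\sigma_2.\tag{5}$$

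Without a shield $\sigma=0$ and $\phi_{hid}=-\nu\varphi$, which is the result of [3].

One further quantity is needed. The operator $J$ is proportional to the current circulating around the solenoid in the undisturbed shield. Its time average and the fluctuation of that average are

$$\bar J=\frac1\tau\int_{t_0}^{t_0+\tau}J_0(t)\,dt,\qquad\delta\bar J=\bar J-\langle J\rangle.$$

In an eigenbasis of $H$, with probabilities $p_m$ and $\omega_{ml}=E_m-E_l$, put

$$R_{ml}=-\Omega_{ml}\,(\delta\bar J)_{ml},\qquad\Omega_{ml}=\frac{p_l-p_m}{\omega_{ml}},\qquad\mu^2=\sum_{m,l}\frac{2|R_{ml}|^2}{p_m+p_l}.\tag{6}$$

For equal energies $\Omega_{ml}=\beta p_m$, or $0$ if $\beta=\infty$. Terms with $p_m+p_l=0$ are omitted. The number $\mu$ is the quantum Fisher norm [13] of $R$.

For finite $\beta$ we have $2\Omega_{ml}/(p_m+p_l)=2\tanh(\beta\omega_{ml}/2)/\omega_{ml}\le\beta$. Also $|\bar J_{ml}|\le|J_{ml}|\min\{1,\,2/(\tau|\omega_{ml}|)\}$. Hence, using dominated convergence for the limit,

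$$\mu\le\beta\langle\delta\bar J^2\rangle^{1/2},\qquad\mu_\infty\equiv\lim_{\tau\to\infty}\mu=\beta\,\big\langle(J_c-\langle J\rangle)^2\big\rangle^{1/2}.\tag{7}$$

Here $J_c$ is the part of $J$ which connects states of equal energy. It is the persistent current, and its variance is the Mazur weight [14]. At $\beta=\infty$, with a gap $\Delta$ above the ground state, the same estimate of $\bar J_{ml}$ gives

$$\mu\le 4\|J\|/(\Delta^2\tau).\tag{8}$$

**Assertion 1.** *For every flux and every $\tau$,*

$$F'=-i\langle WK_1-K_2W\rangle+\mathrm{Tr}\,RW,\tag{9}$$

$$|F'+i\kappa F|\le\sqrt{1-V^2}\;(\sigma+\mu).\tag{10}$$

*In particular, wherever $V>0$,*

$$|\gamma'+\phi_{hid}'|\le\frac{\sqrt{1-V^2}}{V}\,(\sigma+\mu).\tag{11}$$

To prove this, put

$$G_a=\int_0^{t_0}J_a(t)\,dt,\qquad Y=\int_0^\tau\Big(1-\frac t\tau\Big)J_0(t)\,dt,\qquad X=-\int_0^\infty\chi(t)J_0(t)\,dt.$$

These operators are bounded, and $K_a=G_a+U_a^\dagger YU_a+X$. The operator $X$ is a time-regularized adiabatic gauge potential, a known device [15].

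Duhamel's formula gives $U_a'=-iU_aG_a$, so $W'=-i(WG_1-G_2W)$. The terms with $Y$ cancel in $WK_1-K_2W$, because $WU_1^\dagger YU_1=U_2^\dagger YU_1=U_2^\dagger YU_2W$. Therefore

$$W'=-i(WK_1-K_2W)+i[W,X].$$

For any differentiable family $Q(\varphi)$ of trace-class operators it follows that

$$(\mathrm{Tr}\,QW)'=-i\,\mathrm{Tr}\,Q(WK_1-K_2W)+\mathrm{Tr}\,(Q'+i[X,Q])W.\tag{12}$$

An integration by parts in the definition of $X$ gives

$$i\omega_{ml}X_{ml}=J_{ml}-\bar J_{ml}.\tag{13}$$

Duhamel's formula for $e^{-\beta H}$, or first-order perturbation theory if $\beta=\infty$, gives $\rho'_{ml}=-\Omega_{ml}(J-\langle J\rangle)_{ml}$. By Eq. (13),

$$i[X,\rho]_{ml}=i(p_l-p_m)X_{ml}=\Omega_{ml}(J-\bar J)_{ml}.$$

Adding these, $\rho'+i[X,\rho]=R$. Thus Eq. (12) with $Q=\rho$ is Eq. (9). It also follows that $\mathrm{Tr}\,R=0$.

Now put $D=W-F$. Since $W$ is unitary, $\langle DD^\dagger\rangle=\langle D^\dagger D\rangle=1-V^2$. Equation (9) can be written as

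$$F'+i\kappa F=-i\big\langle D(K_1-\langle K_1\rangle)\big\rangle+i\big\langle(K_2-\langle K_2\rangle)D\big\rangle+\mathrm{Tr}\,RD.$$

By the Cauchy-Schwarz inequality the first two terms are at most $\sigma_1\sqrt{1-V^2}$ and $\sigma_2\sqrt{1-V^2}$ in modulus. The third obeys

$$|\mathrm{Tr}\,RD|^2\le\mu^2\sum_{m,l}\tfrac12(p_m+p_l)\,|D_{lm}|^2=\mu^2(1-V^2).$$

This proves Eq. (10). Equation (11) follows from $|F'+i\kappa F|^2=V'^2+V^2(\gamma'+\kappa)^2$.

We call a shield *noiseless* if, at every flux, $\sigma\to0$ and $\kappa\to\kappa_\infty(\varphi)$ as $\tau\to\infty$, with $\kappa_\infty$ continuous. For such a shield $\phi_{hid}$ is defined using $\kappa_\infty$. We call it *perfect* if in addition $\kappa_\infty=0$. In that case the time-integrated field in the solenoid does not distinguish the two paths, either in its mean or in its fluctuations.

We use the Rellich-Kato theorem [16]. For a self-adjoint analytic family with fixed domain and compact resolvent, all eigenvalues and a complete orthonormal set of eigenvectors can be chosen analytic in the real parameter. Grouping identical eigenvalue functions gives branches $E_n(\varphi)$ with analytic finite-rank projections $\Pi_n(\varphi)$. Different branches may cross.

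**Assertion 2.** *For a noiseless shield at finite $\beta$,*

$$F(\varphi)=e^{-i\phi_{hid}(\varphi)}\sum_n\frac{e^{-\beta E_n(\varphi)}}{Z(\varphi)}\,w_n(0),\qquad w_n=\mathrm{Tr}\,\Pi_nW.\tag{14}$$

*The constants $w_n(0)$ depend on neither flux nor temperature. Behind a perfect shield the flux therefore acts only through the Boltzmann weights.*

To show this, fix $n$. On a compact flux interval all the slopes obey $|E_m'|\le\max\|J\|$, and the spectrum is discrete. Only finitely many branches can therefore approach $E_n$. By analyticity, each of them meets $E_n$ at finitely many points of the interval.

Away from these points we apply Eq. (12) with $Q=\Pi_n$. The operator $\Pi_n'+i[X,\Pi_n]$ connects the range of $\Pi_n$ only with its complement. For $l$ in that range and $m$ outside it, first-order perturbation theory and Eq. (13) give the matrix element

$$-\frac{J_{ml}}{\omega_{ml}}+\frac{J_{ml}-\bar J_{ml}}{\omega_{ml}}=-\frac{\bar J_{ml}}{\omega_{ml}}.$$

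The eigenvalue $E_n$ is isolated and has finite multiplicity. The last term of Eq. (12) is therefore $O(1/\tau)$. Furthermore

$$\mathrm{Tr}\,\Pi_n(K_a-\langle K_a\rangle)^2\le Ze^{\beta E_n}\sigma_a^2\to0.$$

Since $w_n$ does not depend on $\tau$, the limit of Eq. (12) is $w_n'=-i\kappa_\infty w_n$. By continuity this also holds at the crossing points. Hence $w_n(\varphi)=e^{-i\phi_{hid}(\varphi)}w_n(0)$, and substitution in $F=\sum_ne^{-\beta E_n}w_n/Z$ gives Eq. (14).

So far the charge of the carriers has served only as a unit. If all the carriers have charge $e^*$ and stay outside the solenoid's field, one flux quantum can be removed from the shield by a gauge transformation [17]. We state this as a further condition.

(iv) There is a unitary $T$ such that $H(\varphi+2\pi)=TH(\varphi)T^\dagger$ and $H_a(t,\varphi+2\pi)=TH_a(t,\varphi)T^\dagger+c_a(t)$. The numbers $c_a(t)$ come from the electron's own term and satisfy $\int_0^{t_0}(c_1-c_2)\,dt=-2\pi\nu$.

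Then $\kappa$, $\sigma$ and $\mu$ are periodic, and

$$W(\varphi+2\pi)=e^{2\pi i\nu}\,TW(\varphi)T^\dagger,\qquad F(\varphi+2\pi)=e^{2\pi i\nu}F(\varphi).\tag{15}$$

Let $\Theta=\phi_{hid}(2\pi)$ be the phase of the hidden momentum per period. Without a shield $\Theta=-2\pi\nu$.

**Assertion 3.** *Assume (i)-(iv), and let $V_{max}$ be the largest visibility in a period. Then*

$$\int_0^{2\pi}\sqrt{\kappa^2+(\sigma+\mu)^2}\;d\varphi\;\ge\;2\arcsin\big(V_{max}|\sin\pi\nu|\big).\tag{16}$$

*If $V$ never vanishes, then also*

$$\mathrm{dist}\,(\Theta+2\pi\nu,\;2\pi\mathbb Z)\le\int_0^{2\pi}\frac{\sqrt{1-V^2}}{V}\,(\sigma+\mu)\,d\varphi.\tag{17}$$

*For a perfect shield at finite $\beta$ with non-integer $\nu$, only branches which cross other branches contribute to Eq. (14).*

For Eq. (16) we use a length argument of the kind familiar from quantum speed limits [18]. Take $0<\lambda<1$ and put $b=\lambda V$ and $u=\sqrt{1-b^2}$. The point $(\lambda F,u)$ lies on the unit sphere in $\mathbb C\times\mathbb R$. By Eq. (10),

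$$\lambda F'=e^{i\gamma}\,[\,x+i(y-\kappa b)\,]$$

with real $x,y$ satisfying $x^2+y^2\le u^2(\sigma+\mu)^2$. Where $F=0$, any value of $\gamma$ may be used. Since $uu'=-bx$, the squared speed of the point is

$$\frac{x^2}{u^2}+(y-\kappa b)^2\le\frac{x^2}{u^2}+\Big(\frac{y^2}{u^2}+\kappa^2\Big)(u^2+b^2)\le(\sigma+\mu)^2+\kappa^2.\tag{18}$$

Start the period at a flux where $V=V_{max}$. By Eq. (15) the end points of the curve are joined by a chord of length $2\lambda V_{max}|\sin\pi\nu|$. The curve is at least as long as the great-circle arc over this chord. Letting $\lambda\to1$ gives Eq. (16).

For Eq. (17), note that Eq. (15) gives $\gamma(2\pi)-\gamma(0)\in2\pi\nu+2\pi\mathbb Z$, and integrate Eq. (11).

For the last statement, a branch which is never crossed keeps its place in the ordered spectrum. So $\Pi_n(2\pi)=T\Pi_n(0)T^\dagger$, and Eq. (15) gives $w_n(2\pi)=e^{2\pi i\nu}w_n(0)$. For a perfect shield $w_n$ is constant, and it must therefore vanish.

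For an electron and a shield of Cooper pairs, $\nu=1/2$. Suppose that the shield is at zero temperature and that its ground state is non-degenerate at every flux, as when phase slips remove the level crossings. Then Eqs. (8) and (16) give

$$\liminf_{\tau\to\infty}\int_0^{2\pi}\sqrt{\kappa^2+\sigma^2}\;d\varphi\ge2\arcsin V_{max}.\tag{19}$$

For a bare solenoid the left side equals $\pi$. Thus, *if the visibility is one at even a single flux, the flux-averaged disturbance $\sqrt{\kappa^2+\sigma^2}$ of the solenoid is, for long windows, at least as large as without the shield.* If such a shield is perfect, Eqs. (8) and (10) give $F'=0$, and then Eq. (15) forces $F\equiv0$.

At finite temperature we can let $\tau\to\infty$ in Eq. (18) before integrating. A perfect pair shield must then have a fluctuating persistent current, with $\int_0^{2\pi}\mu_\infty\,d\varphi\ge2\arcsin V_{max}$.

We now show that the bounds cannot be improved.

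**Assertion 4.** *Let $F$ be any smooth function with $|F|<1$ and $F(\varphi+2\pi)=e^{2\pi i\nu}F(\varphi)$. Let $\kappa$ be any smooth real function of period $2\pi$. There is a two-level shield obeying (i)-(iv) which has this $F$ and this $\kappa$, and for which Eq. (10) is an equality at every flux. Equality in Eq. (16) is attained for every $\nu$ and every $V_{max}<1$. The coefficient of $\mu$ in Eq. (10) cannot be reduced.*

To construct the shield, put

$$\Gamma=\sqrt{1-|F|^2}\,e^{i\theta},\qquad\theta'=-\frac{\kappa+\mathrm{Im}\,F^*F'}{1-|F|^2}.$$

Since $\theta'$ is periodic, $\theta$ increases by a constant $\theta_0$ in each period. With $f=e^{-i\nu\varphi}F$ and $g=e^{-i\nu\varphi}\Gamma$, define the Hermitian matrix $h(\varphi)$ by the principal logarithm in

$$e^{-ih}=\begin{pmatrix}f&-g^*\\ g&f^*\end{pmatrix}.$$

Because $|f|<1$, this unitary matrix never has the eigenvalue $-1$, so $h$ is smooth. Take $\beta=\infty$ and

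$$H=H_2=\mathrm{diag}(0,\,2\pi/t_0),\qquad H_1=(h-\nu\varphi)/t_0,\qquad T=\mathrm{diag}\big(1,\,e^{i(\theta_0-2\pi\nu)}\big).$$

Conditions (i)-(iv) hold. We have $U_2=1$, and $U_1$ takes the ground state to the vector $(F,\Gamma)$. Since $J=0$, we also have $\mu=0$, $K_2=0$ and $K_1=iU_1^\dagger U_1'$. Direct calculation gives

$$\langle K_1\rangle=i(F^*F'+\Gamma^*\Gamma')=\kappa,\qquad\sigma=|F\Gamma'-\Gamma F'|,\qquad F'+i\kappa F=\Gamma^*(\Gamma F'-F\Gamma').$$

So Eq. (10) is an equality.

Next choose $\kappa=-\mathrm{Im}\,F^*F'$ and $\theta=0$. Then $\Gamma$ is real and positive, and $\kappa^2+\sigma^2=|F'|^2+\Gamma'^2$ is the squared speed of $(F,\Gamma)$ on the sphere. In one period let this point run monotonically along the shortest arc from $F=V_{max}$ to $F=V_{max}e^{2\pi i\nu}$, with all derivatives vanishing at the ends. On this arc $|F|\le V_{max}$, and Eq. (16) becomes an equality.

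For the coefficient of $\mu$ we use a ring with conserved fluxoid number $n\in\mathbb Z$, in the spirit of the flux-quantization argument [6]:

$$H=E(\varphi-2\pi n),\qquad H_a=H-\frac{\nu\dot\vartheta_a}{2\pi}\,\big[\varphi-s(\varphi-2\pi n)\big].\tag{20}$$

Here $E(x)=E_0\sqrt{1+x^2}$ with $E_0>0$, and $s$ is the screened fraction of the electron's current. The angle $\vartheta_a(t)$ is the azimuth of the electron, so $\int(\dot\vartheta_1-\dot\vartheta_2)\,dt=2\pi$. Conditions (i)-(iv) hold, with $T$ the shift of $n$. All the Hamiltonians commute, and for any speed of the electron

$$\kappa=-(1-s)\nu,\qquad\sigma=0,\qquad F=e^{i(1-s)\nu\varphi}\sum_np_n(\varphi)\,e^{2\pi is\nu n}.\tag{21}$$

For $s=1$ and $\nu=1/2$ the shield is perfect and $F=\sum_n(-1)^np_n$. At low temperature this gives the phase steps $0,\pi,0,\dots$

Let $\beta\to\infty$ with $0\le\varphi\le2\pi$. By convexity of $E$, the states other than $n=0,1$ have total weight $O(e^{-\epsilon\beta})$, uniformly in $\varphi$, for some $\epsilon>0$. In this model $\mu$ is $\beta$ times the standard deviation of the bounded variable $E'(\varphi-2\pi n)$. Therefore

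$$\mu=\frac{|p'|}{\sqrt{p(1-p)}}+O(\beta e^{-\epsilon\beta/2}),\qquad p=\frac{p_1}{p_0+p_1}.$$

The function $p$ increases monotonically, and its end values tend to $0$ and $1$. Hence $\int_0^{2\pi}\mu\,d\varphi\to\pi$, while $V_{max}\to1$ and $\kappa=\sigma=0$. Equation (16) becomes an equality in this limit. A coefficient of $\mu$ smaller than one in Eq. (10) would carry over to Eq. (16) and contradict this.

## 3. Discussion and Conclusion

Equation (9) divides the AB response into two parts. The first involves only the hidden momentum in the solenoid, or equivalently the energy of interference. The second is an equilibrium correlation with the time-averaged current of the shield, and for long windows only the persistent current contributes to it. At any flux where $V=1$, the relation $\gamma'=-\phi_{hid}'$ of [3] holds exactly, whatever the shield. For $V<1$ it can fail, and Eq. (10) gives the optimal limit on that failure.

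This reconciles the opposing conclusions on shielding. Behind a perfect shield the amplitude on each energy branch is independent of the flux, which is the cancellation found in [7,8]. The equilibrium amplitude nevertheless depends on the flux, because the flux selects which branch is occupied. As the temperature goes to zero, Eq. (14) becomes a step function with jumps only at crossings of the lowest level. The steps seen in [2] are therefore no evidence that the shield failed.

The fluctuating local fields of [7] correspond to $\sigma$, but they do not account for the whole effect. The ring of Eq. (20) with $s=1$ has $\kappa=\sigma=0$ and still shows the steps. No additional locality assumption is needed to obtain them.

Equation (19) also gives a prediction. If phase slips open a gap at half a flux quantum, a cold pair shield which screens well over most of the period must either lose its fringes or strongly amplify the disturbance of the solenoid in the remaining narrow range of flux.

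The analysis has limits. The paths of the electron and the flux of the solenoid are prescribed, the shield starts in equilibrium, and its current is bounded. The fields in Eq. (2) are taken to first order in $v/c$, although the Assertions use only (i)-(iv). The two-level shields of Assertion 4 establish optimality within these conditions and are not models of a particular material. Condition (iv) with $e^*=2q$ neglects unpaired electrons, but Assertions 1 and 2 do not use it. We have not treated the classical forces on the shield which are conjectured in [3].
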